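\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\Lc}{\mathcal{L}_{\mathrm{cnv}}}
\newcommand{\Lw}{\mathcal{L}_{\mathrm{w}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
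\newcommand{\fa}{\mathfrak{a}}
\allowdisplaybreaks

\title[Convolution algebras up to elementary equivalence]{Convolution algebras of non-discrete groups up to elementary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the convolution algebras of non-discrete second countable locally compact groups, regarded as Banach lattices with a product, up to elementary equivalence. Namely, $(L^1(G),*)\equiv(L^1(H),*)$ if and only if $G$ and $H$ have the same arithmetical isomorphism invariants. It follows that a connected Lie group which is linear, simply connected or semisimple is determined, among all locally compact groups, by the first-order theory of its convolution algebra. This fails for general connected Lie groups, already in dimension four. The main step is to find one formula whose instances approximate the distance to any finite set of probability densities. This also shows that $\Th(L^1(G),*)$ has $\mathrm{TP}_2$ and computes true arithmetic for every non-discrete $G$.
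\end{abstract}

\maketitle

\section{Introduction}

As a Banach lattice, $L^1(G)$ is the same for all non-discrete second countable locally compact groups $G$. Once convolution is added it determines $G$, by the theorems of Kawada and Wendel \cite{Ka,We}. Berenstein, Gannon and Song \cite{BGS} recently studied the structures $(L^1(G),*)=(L^1(G);+,0,\wedge,\vee,\|\cdot\|,*)$ in continuous logic. For discrete groups they defined $G$ as the set of atoms and deduced that $(\ell^1(G),*)\equiv(\ell^1(H),*)$ implies $G\equiv H$. For non-discrete groups they proved instability, proved $\mathrm{TP}_2$ when the orders of elements are unbounded, and asked for a model-theoretic proof of the Kawada--Wendel theorem \cite[Question 3.24]{BGS}. Here there are no atoms, and the group does not sit inside the algebra. In this article we determine exactly what the first-order theory of the algebra knows about a non-discrete group.

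A second countable group can be described by listing the distances between words in a dense sequence. We call a class of groups \emph{arithmetical} if membership is expressed by one formula of first-order arithmetic in any such description. We prove that every arithmetical class of non-discrete groups is defined by a single sentence about the convolution algebra. Moreover, $(L^1(G),*)\equiv(L^1(H),*)$ holds exactly when $G$ and $H$ lie in the same arithmetical classes (Theorem \ref{thm:transfer}).

We then turn to a connected Lie group $G$. If $H$ is any locally compact group with $(L^1(G),*)\equiv(L^1(H),*)$, then $H$ is a connected Lie group with the same Lie algebra. If $[G,G]$ is closed and contains no non-trivial central torus of $G$, then $H\cong G$ (Theorem \ref{thm:lie}). Thus, for connected Lie groups which are linear, simply connected or semisimple, Kawada's theorem holds with elementary equivalence in place of isomorphism (Corollary \ref{cor:lie}). Neither hypothesis on $[G,G]$ can be dropped. In particular, continuum many non-isomorphic four-dimensional nilpotent Lie groups share one theory (Theorem \ref{thm:failure}).

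These results rest on a definability theorem: the instances of one formula approximate the distance to any finite set of probability densities, in every non-discrete group (Theorem \ref{thm:coding}). A mixture of many densities cannot serve as a code, since each carries little mass. We instead convolve generic finite samples of them, and show that the product has no approximate factorizations other than the evident ones. This recovers each density up to a two-sided translation, which a second argument removes. It follows that quantifiers over integers and finite sequences can be eliminated (Theorem \ref{thm:wso}). Hence $\mathrm{TP}_2$ holds for all non-discrete groups, and $\Th(L^1(\R),*)$ has the same many-one degree as true arithmetic (Corollaries \ref{cor:tp2} and \ref{cor:degree}).

There is an algebraic precedent in the work of Kharlampovich and Myasnikov \cite{KM}, who recovered weak second-order information from group rings of free groups. The last step in the proof of Theorem \ref{thm:transfer} adapts Vaught's proof of the L\'opez-Escobar theorem \cite{Va}. That theorem has an effective version \cite{VB} and metric versions \cite{BDNT,CL}. These produce infinitary sentences, whereas the sentences here are finitary.

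\section{Preliminaries}

For continuous logic see \cite{BBHU}, and for convolution see \cite{Fo}. The following conventions hold throughout.

\begin{enumerate}
\item Unless we say otherwise, $G$ and $H$ are second countable locally compact Hausdorff groups. We write $e$ for the identity, $B^\circ$ for the interior of $B$, and $|B|$ for left Haar measure. If $0<|B|<\infty$, then $\theta_B=\mathbf 1_B/|B|$. Also $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

\item The real space $L^1(G)$ is regarded as an ideal in the algebra of measures. We write $g\mu h$ for the image of $\mu$ under the \textbf{two-sided translation} $Tx=gxh$. Such a $T$ acts as an isometric lattice automorphism, $T\theta_B=\theta_{TB}$, and $|TB|/|B|$ is independent of $B$. For $f\in L^1(G)$, the map $(g,h)\mapsto gfh$ is norm continuous.

\item $\Lc$ is the language of Banach lattices with convolution. We use only connectives built from $\min$, $\max$ and rational affine maps. The resulting formulas are Lipschitz, and they are dense among all formulas. We put $d(f,h)=\|f-h\|$ and give tuples the maximum metric.

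\item $P=\{f\geq0:\|f\|=1\}$. Since $d(f,P)=\|f^-\|+|\|f^+\|-1|$, we may quantify over $P$. For $f,u\in P$, the function $g\mapsto\|gf\wedge u\|=1-\frac12\|gf-u\|$ is continuous and vanishes at infinity.

\item Suppose that a statement is built from inequalities between formulas using ``and'', ``or'', $\forall$ and $\exists$. Replacing these by $\max$, $\min$, $\sup$ and $\inf$, and truncating, gives a $[0,1]$-valued formula which is $1$ when the statement fails, and $0$ when it holds with every inequality strengthened by a prescribed rational margin. We call this a \textbf{test} for the statement.

\item Constants in $O(\cdot)$ are absolute. In particular, they do not depend on $G$.
\end{enumerate}

A group is discrete if and only if its convolution algebra has atoms, and this is preserved by elementary equivalence \cite[Proposition 3.6 and Remark 3.7]{BGS}.

\subsection{Quantifying over the group}

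Although $G$ need not lie in the algebra, its action on any given tuple is definable.

\begin{lemma}\label{lem:group}
Let $\bar f\in P^k$, and let $\varphi\colon P^k\to\R$ be $L$-Lipschitz. Then
\[
\inf_{g\in G}\varphi(g\bar f)=\sup_{\theta\in P}\ \inf_{u,u'\in P}\big(\varphi(u*\bar f)+L\|u'*u*\theta-\theta\|\big).
\]
\end{lemma}

\begin{proof}
For $\geq$, take $u=g\theta_V$ and $u'=\theta_Vg^{-1}$, and let the neighborhood $V$ shrink to $e$. For $\leq$, fix $\epsilon>0$ and take $\theta=\theta_V$, where $V$ is a compact neighborhood of $e$ such that $d(t\bar f,\bar f)\le\epsilon$ for $t\in VV^{-1}$. If $\|u'*u*\theta-\theta\|=2r$, then $u'*u*\theta$ gives mass at least $1-r$ to $V$. So $u$ gives mass at least $1-r$ to some $gVV^{-1}$, and $d(u*\bar f,g\bar f)\le2r+\epsilon$. The expression in parentheses is therefore at least $\varphi(g\bar f)-L\epsilon$.
\end{proof}

\begin{remark}
This already gives the non-discrete version of \cite[Corollary 3.23]{BGS}, as asked for in \cite[Question 3.24]{BGS}. An isomorphism $\Phi\colon(L^1(G),*)\to(L^1(H),*)$ preserves the formula $\inf_g d(g\bar x,\bar y)$. So for $g\in G$ the compact sets $\{h:\Phi(gf)=h\Phi(f)\}$, $f\in P$, have the finite intersection property, and they meet in a single point $\alpha(g)$. The map $\alpha$ is a group isomorphism. It is a homeomorphism, since the sets $\{g:\|gf-f\|<1\}$ form a base at $e$. Finally, $\Phi(u)*\Phi(f)=\alpha_*u*\Phi(f)$ for all $u,f$, so $\Phi=\alpha_*$.
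\end{remark}

\subsection{Presentations and arithmetical classes}

Let $\mathbb F$ be the free group on countably many generators. The following notion is a variant of those used in computable topology; see for example \cite{MN}.

\begin{definition}
A \textbf{presentation} of $G$ consists of a homomorphism $\pi\colon\mathbb F\to G$ with dense image and a compatible left-invariant metric $d_G$. Its \textbf{diagram} is $\{(w,r)\in\mathbb F\times\Q:d_G(\pi w,e)<r\}$, coded as a subset of $\N$. A class $\mathcal C$ of groups is \textbf{arithmetical} if there is a sentence $\chi(X)$ of first-order arithmetic with one extra unary predicate $X$ such that, whenever $X$ is the diagram of a presentation of a group $G$, we have $\chi(X)$ if and only if $G\in\mathcal C$.
\end{definition}

A real number or a point of $G$ is called arithmetical if a sequence of rational numbers or of words converging to it is arithmetically definable from the diagram, uniformly in the presentation. A continuous function on $G^a\times\R^b$ is arithmetical if its values at words and dyadic points are uniformly so. Limits, suprema and infima of arithmetical sequences of reals are arithmetical.

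\begin{remark}\label{rem:closed}
Call a condition on $G^a\times\R^b$ \textbf{closed} if it asserts the vanishing of a uniformly arithmetical sequence of continuous functions $\psi_j\geq0$. \emph{The existence of a solution to a closed condition is arithmetical.} Indeed, $d_G$ is complete, so testing total boundedness finds a rational $r>0$ such that balls of radius $r$ are relatively compact. A solution exists if and only if, for some open ball $B$ of radius $r$ with center in the countable dense set, $\inf_B\sum_{j\le n}\psi_j=0$ for every $n$. Applying this in small closed balls shows that a unique solution is an arithmetical point.
\end{remark}

\section{Generic products and definability of finite sets}

In this section $G$ is non-discrete. We first analyze the factorizations of a generic convolution product. We use this to code a finite subset of $P$ up to two-sided translations, and then we remove the translations.

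\subsection{Factoring a generic product}

For an array $y=(y_{i,j})_{i\le n,\,j\le N}$ in $G$ and $J\in[N]^n$, put $y(J)=y_{1,J_1}\cdots y_{n,J_n}$. Let $\nu_i$ be the average of the point masses at $y_{i,1},\dots,y_{i,N}$.

\begin{definition}
Let $V$ be a compact neighborhood of $e$. The array is \textbf{$V$-generic} if the sets $y(J)V$ are pairwise disjoint and the following holds. Whenever $x_l\in y(J^l)V$ for $l\le4$ and $x_1x_2^{-1}x_3x_4^{-1}=e$, then for each $i$ no value occurs exactly once among $J^1_i,\dots,J^4_i$.
\end{definition}

\begin{lemma}\label{lem:generic}
The arrays which are $V$-generic for all small $V$ are dense in $G^{nN}$.
\end{lemma}

\begin{proof}
Consider a word equation in which some variable occurs exactly once. For each choice of the other variables it has exactly one solution. Since $G$ has no isolated points, its solution set is closed and nowhere dense. So a dense set of arrays satisfies none of the finitely many equations $y(J)=y(J')$ and $y(J^1)y(J^2)^{-1}y(J^3)y(J^4)^{-1}=e$ of this kind. Now use continuity.
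\end{proof}

It is essential that the bounds in the next lemma do not depend on $n$.

\begin{lemma}\label{lem:factor}
Let $y$ be $V$-generic, let $\lambda=\nu_1*\dots*\nu_n*\theta_V$, and let $\epsilon\geq n/N$. Suppose that $\xi,\nu,\eta\in P$ and $\|\xi*\nu*\eta-\lambda\|\le\epsilon$. Let $u,w,v$ be independent, with laws $\xi,\nu,\eta$. Then there are $I\subseteq[n]$ and Borel maps $\alpha\colon G^2\to[N]^{[n]\setminus I}$ and $\beta\colon G\to[N]^I$ such that
\[
uwv\in y(\alpha(u,v),\beta(w))V
\]
with probability $1-O(\epsilon)$, and the law of $\beta(w)$ is within $O(\epsilon)$ of uniform.
\end{lemma}

\begin{proof}
Let $S=\bigcup_Jy(J)V$. Put $J(x)=J$ for $x\in y(J)V$, and give $J(x)$ a fixed value outside $S$. Under $\lambda$, the tuple $J(x)$ is uniform. We say that an event is \emph{likely} if it has probability $1-O(\epsilon)$.

\begin{claim}
Let $a,b$ be independent, with the law of $ab$ within $\epsilon$ of $\lambda$, and let $a',b'$ be independent copies. There is $L\subseteq[n]$ for which it is likely that $J(ab)$ agrees with $J(ab')$ on $L$ and with $J(a'b)$ off $L$.
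\end{claim}

Call $(a,a',b,b')$ \emph{good} if the four products lie in $S$, the tuples $J(ab),J(a'b')$ differ in every coordinate, and so do $J(a'b),J(ab')$. Each of these two pairs is independent and $n/N\le\epsilon$, so goodness is likely. We have
\[
(ab)(a'b)^{-1}(a'b')(ab')^{-1}=e.
\]
Hence, for a good quadruple, every $i$ satisfies exactly one of
\begin{align*}
J_i(ab)=J_i(ab')&\neq J_i(a'b)=J_i(a'b'),\\
J_i(ab)=J_i(a'b)&\neq J_i(ab')=J_i(a'b').
\end{align*}
The set of $i$ of the first kind can be read from $J(ab)$ and $J(ab')$, so it is determined without $a'$. In the same way it is determined without any one of the four variables. Thus it is likely to be unchanged when one variable is resampled, and hence when all four are resampled in turn. By Fubini's theorem it is likely to equal one fixed set $L$. This proves the claim.

Apply the claim to $(u,wv)$ and to $(uw,v)$, obtaining $L_1$ and $L_2$, and put $I=L_2\setminus L_1$. The restriction of $J(uwv)$ to $L_1$ is likely to survive resampling $(w,v)$. By Fubini's theorem it is likely to equal a function of $u$. Similarly, the restriction to $[n]\setminus L_2$ is likely to equal a function of $v$. Together these give $\alpha$. The restriction to $I$ is likely to survive resampling $u$ and then $v$, so it is likely to equal a function $\beta(w)$. The last assertion follows because the law of $J(uwv)$ is within $\epsilon$ of uniform.
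\end{proof}

\subsection{Coding up to translation}

Lemma \ref{lem:factor} describes $u\nu v$ for typical $u$ and $v$, but conjugation by $v$ could distort small neighborhoods of $e$ arbitrarily. The next lemma lets a formula prevent this. Its proof uses the familiar representation of $L^1$ metrics by cuts \cite{DL}.

\begin{lemma}\label{lem:cut}
Let $\eta,\theta,f,f'\in P$. Suppose that $\|bf'-f'\|\le\epsilon$ for $b\in\supp f$, and that $\|\theta*\eta'*f-\eta'*f\|\le\epsilon$ whenever $0\le\eta'\le\eta$. Then
\[
\int\|\theta*vf'-vf'\|\,d\eta(v)\le13\epsilon.
\]
The same holds with the order of all products reversed.
\end{lemma}

\begin{proof}
Put $D(x,x')=\|xf'-x'f'\|$. Take a Poisson process on $G\times(0,\infty)$ whose intensity is Haar measure times Lebesgue measure. Let $s(x)=(-1)^{m(x)}$, where $m(x)$ counts the points under the graph of $xf'$, and set $s(x)=1$ on the null event that $m(x)$ is infinite. The number of points between two such graphs is Poisson with mean $D(x,x')$. Hence $\mathbb E\,s(x)s(x')=e^{-2D(x,x')}$.

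Let $t,v,b$ be independent, with laws $\theta,\eta,f$. For each outcome $s$, the function $s\eta$ is a difference of two functions between $0$ and $\eta$. Integrating $s$ against $\theta*(s\eta)*f-(s\eta)*f$ gives
\[
\big|\mathbb E_{t,v,b}\,s(v)\big(s(tvb)-s(vb)\big)\big|\le2\epsilon.
\]
Now average over $s$. Since $D(v,vb)\le\epsilon$, we get $\mathbb E\,e^{-2D(v,tvb)}\geq1-4\epsilon$. On $[0,2]$ we have $1-e^{-2r}\geq r/3$, so $\mathbb E\,D(v,tvb)\le12\epsilon$. Since $D(tv,tvb)\le\epsilon$, it follows that $\mathbb E\,D(v,tv)\le13\epsilon$, which implies the assertion. For the reversed statement, push all measures forward by inversion.
\end{proof}

Let $\Psi(\sigma;\lambda,\tau_1,\dots,\tau_5)$ be the infimum over $\xi,\nu,\eta\in P$ of the maximum of
\begin{gather*}
\|\xi*\nu*\eta-\lambda\|,\qquad\|\nu*\tau_5-\sigma\|,\qquad\|\sigma*\tau_1-\sigma\|,\\
\sup_{0\le\eta'\le\eta}\|\tau_2*\eta'*\tau_3-\tau_2*\eta'\|,\qquad
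\sup_{0\le\eta'\le\eta}\|\tau_5*\eta'*\tau_4-\eta'*\tau_4\|.
\end{gather*}
This is an $\Lc$-formula, as we may write $\eta'=z^+\wedge\eta$.

Suppose that $\sigma_1,\dots,\sigma_n\in P$ are supported in the interior of a compact symmetric neighborhood $C$ of $e$. A \textbf{subword} is a product $\mu_1*\dots*\mu_n$ in which each $\mu_i$ is either $\sigma_i$ or a point mass in $C$, and the first alternative occurs at least once. The number of times it occurs is the \textbf{length} of the subword.

\begin{proposition}\label{prop:words}
For every $\delta>0$ there are parameters $\lambda,\tau_1,\dots,\tau_5\in P$ such that
\begin{enumerate}
\item $\Psi(\sigma_i)\le2\delta$ for every $i$;
\item if $\sigma\in P$, $\epsilon\geq\delta$ and $\Psi(\sigma)<\epsilon$, then some two-sided translate of $\sigma$ is within $O(\epsilon)$ of a subword or of some $\theta_B$.
\end{enumerate}
\end{proposition}

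\begin{proof}
The subwords form a compact subset of $L^1(G)$ which contains each $\sigma_i$. Choose successively compact symmetric neighborhoods $C\supseteq V_1\supseteq\dots\supseteq V_5$ of $e$ so that, with $\tau_k=\theta_{V_k}$,
\begin{align*}
\|\mu t-\mu\|&\le\delta&&\text{for all subwords $\mu$ and $t\in V_1$},\\
\|ctc^{-1}\tau_k-\tau_k\|,\ \|\tau_kctc^{-1}-\tau_k\|&\le\delta&&\text{for all $c\in C^n$ and $t\in V_{k+1}$}.
\end{align*}
Next choose $N\geq n/\delta$ and an array $y$ in $C^\circ$ with
\begin{equation}\label{eq:sample}
\max_{c\in C^n}\|(\nu_i-\sigma_i)*c\tau_k\|<\delta/n\qquad(i\le n,\ k=3,5).
\end{equation}
To do so, partition $\supp\sigma_i$ into finitely many sets on which all the maps $x\mapsto xc\tau_k$ oscillate by less than $\delta/2n$, and distribute $N$ points among them approximately in proportion to $\sigma_i$. Condition \eqref{eq:sample} is open. By Lemma \ref{lem:generic} we may therefore assume that $y$ is $V$-generic for some $V\subseteq V_5$. Put $\lambda=\nu_1*\dots*\nu_n*\theta_V$.

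For (1), take
\[
\xi=\nu_1*\dots*\nu_{i-1}*\theta_U,\qquad\nu=\nu_i*\theta_U,\qquad\eta=\nu_{i+1}*\dots*\nu_n*\theta_V,
\]
and let $U$ shrink to $e$. The first term of $\Psi$ tends to $0$, and the second tends to $\|\nu_i*\tau_5-\sigma_i\|\le2\delta$. The other three are at most $\delta$ by the choice of the $V_k$, since $\eta$ is supported in $C^n$.

For (2), take $\xi,\nu,\eta$ making all five terms less than $\epsilon$, and write $\approx$ for equality up to $O(\epsilon)$ in norm. Let $I,\alpha,\beta$ be as in Lemma \ref{lem:factor}. Apply Lemma \ref{lem:cut} with $(\theta,f,f')=(\tau_5,\tau_4,\tau_3)$, and its reversed form with $(\tau_3,\tau_2,\tau_1)$. By Markov's inequality we can fix $u,v\in G$ such that
\[
\tau_5*v\tau_3\approx v\tau_3,\qquad\tau_1v*\tau_3\approx\tau_1v,
\]
and $uwv\in y(\alpha(u,v),\beta(w))V$ outside a set of $w$ of $\nu$-measure $O(\epsilon)$. Then
\[
u\sigma v\approx u\sigma*\tau_1v\approx u\sigma*\tau_1v*\tau_3\approx u\sigma*v\tau_3\approx u\nu*\tau_5*v\tau_3\approx u\nu v*\tau_3.
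\]
For $i\in I$ put $\nu_i'=\nu_i$ and $\mu_i=\sigma_i$. For $i\notin I$ let both be the point mass at $y_{i,j}$, where $j=\alpha(u,v)_i$. Elements of $V$ move $\tau_3$ by at most $\delta$, and $\beta(w)$ is nearly uniform. Hence
\[
u\nu v*\tau_3\approx\nu_1'*\dots*\nu_n'*\tau_3\approx\mu_1*\dots*\mu_n*\tau_3.
\]
In the last step we replaced one factor at a time, at a cost of at most $\delta/n$ each by \eqref{eq:sample}. If $I\neq\emptyset$, the result is within $\delta$ of a subword. If $I=\emptyset$, it is a translate of $\theta_{V_3}$.
\end{proof}

\subsection{Removing the translation}

We now mix each density to be coded with a common marker $\rho$. The marker will exclude long subwords, and it will force the translation to nearly fix all the given densities. We need the random subproduct lemma of Babai, Cooperman, Finkelstein, Luks and Seress \cite{BCFLS}.

\begin{fact}\label{fact:subproduct}
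List the $2^m$ products $a_1^{\epsilon_1}\cdots a_m^{\epsilon_m}$, $\epsilon_j\in\{0,1\}$, with repetitions. A subgroup containing more than half of the list contains every $a_j$.
\end{fact}

\begin{proof}
Let $j$ be least such that $a_j$ is outside the subgroup. Of two products which differ only in $\epsilon_j$, at most one lies in the subgroup.
\end{proof}

For $\rho,x\in P$, write $\sigma(x)=\frac78\rho+\frac18x$.

\begin{proposition}\label{prop:marker}
There is an absolute $\epsilon_0>0$ with the following property. Let $h_1,\dots,h_n\in P\cap C_c(G)$ and $0<\delta\le\epsilon_0$. Then there are $\rho\in P$ and a compact symmetric neighborhood $C$ of $e$, whose interior contains the supports of the $\sigma_i=\sigma(h_i)$, such that for all $x\in P$ and $\epsilon\in[\delta,\epsilon_0]$ the following holds. If a two-sided translate of $\sigma(x)$ is within $\epsilon$ of a subword or of some $\theta_B$, then $\|x-h_i\|=O(\epsilon)$ for some $i$.
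\end{proposition}

\begin{proof}
We take $\epsilon_0\le1/200$. Choose a compact neighborhood $B_0$ of $e$ with $\|h_i*\theta_{B_0}-h_i\|\le\delta$ and $|B_0|\,\|h_i\|_\infty\le\delta$ for all $i$. Choose a finite $A\subseteq G$ such that each $h_i$ is within $2\delta$ of a convex combination of the $a\theta_{B_0}$, $a\in A$. Let $z_1,\dots,z_M$ be the list of subproducts of $A$.

For each $a\in A$ and each set of more than $M/2$ indices, Fact \ref{fact:subproduct} gives a word $w$ which uses only those indices and satisfies $w(\bar z)=a$. Choose a compact neighborhood $W$ of $e$ such that all of these finitely many words satisfy
\begin{equation}\label{eq:words}
\|w(\bar z')\theta_{B_0}-a\theta_{B_0}\|\le\delta\quad\text{whenever each }z'_j\in z_jWW^{-1}.
\end{equation}
Let $C$ be compact and symmetric, with $B_0$, $W$, the $z_jW$ and the $\supp h_i$ in its interior. Put $\delta'=\delta/(M+2)^2$. Choose Borel sets $B_j\subseteq z_jW$ for $j\in[M]$, and finally $B_*=B_{M+1}\subseteq W$, with $0<|B_j|\le\delta'|B_{j-1}|$ for $j\le M+1$. Define $\rho$ by
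\[
\tfrac78\rho=\tfrac18\theta_{B_0}+\tfrac1{8M}\sum_{j=1}^M\theta_{B_j}+\tfrac58\theta_{B_*},
\]
and call the summands $\rho_0,\dots,\rho_{M+1}=\rho_*$.

We impose one more bound on $|B_*|$. Let $\Delta$ be the modular function, and put
\[
\kappa_0=10|C^n|/|B_0|,\qquad L=2^n\max_i\|\sigma_i-\rho_*\|_\infty\cdot\max_{C^n}\Delta.
\]
Neither number depends on $B_*$, so we may require $\kappa_0L|B_*|\le1/10$.

Suppose now that $\|T\sigma(x)-\mu\|\le\epsilon$, where $\mu$ is a subword or some $\theta_B$, and $T$ multiplies Haar measure by $\kappa$. We use two estimates repeatedly:
\begin{gather*}
\|T\omega\wedge\mu\|\geq\|\omega\|-\epsilon\quad\text{for }0\le\omega\le\sigma(x),\\
\|\theta_B\wedge\theta_{B'}\|\le\min\{|B|/|B'|,\ |B'|/|B|\}.
\end{gather*}

\textbf{Step 1: $\mu$ is a subword of length one.} Both $\|T\rho_0\wedge\mu\|$ and $\|T\rho_*\wedge\mu\|$ are at least $1/10$. If $\mu=\theta_B$, this gives $|B_0|\le100|B_*|$, which is false. So $\mu$ is a subword, and it is supported in $C^n$. Then $1/10\le|C^n|/|TB_0|$, that is, $\kappa\le\kappa_0$.

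Suppose that its length is at least two, and expand each factor $\sigma_i$ as $\rho_*+(\sigma_i-\rho_*)$. The term which uses only $\rho_*$ has mass at most $25/64$. The sum of the other terms is bounded pointwise by $L$. Hence
\[
\tfrac58-\epsilon\le\|T\rho_*\wedge\mu\|\le\tfrac{25}{64}+L|TB_*|\le\tfrac{25}{64}+\tfrac1{10},
\]
a contradiction. So $\mu$ is a two-sided translate of some $\sigma_i$. Changing $T$ and $\kappa$, we assume that $\mu=\sigma_i$.

\textbf{Step 2: $T$ nearly fixes the pieces of the marker.} Since $\|\sigma_i-\rho_*\|=3/8$, we have $\|T\rho_*\wedge\rho_*\|\geq1/4-\epsilon\geq1/5$. Thus $1/5\le\kappa\le5$. It follows that $\|T\rho_j\wedge\rho_k\|\le5\delta'$ for $j\neq k$, and that
\[
\sum_j\|T\rho_j\wedge h_i\|\le\sum_j|TB_j|\,\|h_i\|_\infty\le10\delta.
\]
The operation $\wedge$ is subadditive in each positive argument. Therefore
\[
\tfrac78-\epsilon\le\|\tfrac78T\rho\wedge\sigma_i\|\le\sum_j\|T\rho_j\wedge\rho_j\|+15\delta,
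\]
and so
\begin{equation}\label{eq:pieces}
\sum_j\|T\rho_j-\rho_j\|=O(\epsilon).
\end{equation}
Subtracting the markers gives $\|Tx-h_i\|=O(\epsilon)$.

\textbf{Step 3: $T$ nearly fixes $h_i$.} If $\epsilon_0$ is small enough, \eqref{eq:pieces} shows that $TB_*$ meets $B_*$, and that $TB_j$ meets $B_j$ for more than half of the $j\in[M]$. Choose $b_*\in B_*$ with $Tb_*\in B_*$, and for these $j$ choose $b_j\in B_j$ with $Tb_j\in B_j$. Write $Tz=czc'$ and $z'_j=b_jb_*^{-1}$. Both $z'_j$ and $cz'_jc^{-1}=(Tb_j)(Tb_*)^{-1}$ lie in $z_jWW^{-1}$.

For $a\in A$, take the word $w$ attached to $a$ and these indices, and put $a'=w(\bar z')$. By \eqref{eq:words} and \eqref{eq:pieces}, up to errors $O(\epsilon)$,
\[
T(a\theta_{B_0})\approx T(a'\theta_{B_0})=ca'c^{-1}\,T\theta_{B_0}\approx ca'c^{-1}\theta_{B_0}\approx a\theta_{B_0}.
\]
Taking convex combinations gives $\|Th_i-h_i\|=O(\epsilon)$. Together with Step 2, this yields $\|x-h_i\|=\|Tx-Th_i\|=O(\epsilon)$.
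\end{proof}

\subsection{Defining finite sets}

We can now combine the two propositions.

\begin{theorem}\label{thm:coding}
For every $k$ there is an $\Lc$-formula $\Theta_k(\bar x;\bar p)\geq0$, $1$-Lipschitz in $\bar x$, with the following property. If $G$ is non-discrete, $R\subseteq P^k$ is finite and non-empty, and $\epsilon>0$, then some tuple $\bar p$ from $P$ satisfies
\[
\sup_{\bar x\in P^k}|\Theta_k(\bar x;\bar p)-d(\bar x,R)|\le\epsilon.
\]
\end{theorem}

We call such a $\bar p$ an \textbf{$\epsilon$-code} for $R$.

\begin{proof}
It suffices to find a formula $\Phi\geq0$ and an integer $K$, depending only on $k$, such that for a dense family of sets $R$ and all small $\delta$, some instance of $\Phi$ satisfies
\[
\Phi\le K\delta\ \text{ on }R,\qquad d(\bar x,R)\le K(\Phi(\bar x)+\delta)\ \text{ on }P^k.
\]
Indeed, $\Theta_k(\bar x)=\inf_{\bar x'\in P^k}(d(\bar x,\bar x')+K\Phi(\bar x'))$ is then within $K^2\delta$ of $d(\bar x,R)$.

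For $k=1$ and $R\subseteq C_c(G)$, take $\Phi(x)=\Psi(\sigma(x))$. Choose $\rho$ and $C$ by Proposition \ref{prop:marker}, and then the other parameters by Proposition \ref{prop:words}. These give the first inequality, and they give the second when $\Phi(x)+\delta$ is below an absolute constant. Otherwise the second is trivial for large $K$.

For general $k$, we may assume that all coordinates $h$ of members of $R$ are simple functions with compact support. Choose $\theta\in P$ with $\|h*\theta-h\|\le\delta$ for all of them. Partition their supports into finitely many Borel sets on which every $h$ is constant and $g\mapsto g\theta$ oscillates by at most $\delta$. Cut each set into $k$ parts of equal measure, and let $E_l$ be the union of the $l$th parts. Then $h^{(l)}=k\mathbf 1_{E_l}h$ lies in $P$, and $\|h^{(l)}*\theta-h\|\le2\delta$.

Let $\bar p_l$ be a $\delta$-code for $R_l=\{h_l^{(l)}:\bar h\in R\}$, and let $\bar p_0$ be a $\delta$-code for $R_0=\{\frac1k\sum_lh_l^{(l)}:\bar h\in R\}$. Put
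\[
\Phi(\bar x)=\inf_{\bar z\in P^k}\max_{l\le k}\max\Big\{\|x_l-z_l*\theta\|,\ \Theta_1(z_l;\bar p_l),\ \Theta_1\big(\tfrac1k\textstyle\sum_jz_j;\bar p_0\big)\Big\}.
\]
Then $\Phi\le2\delta$ on $R$. Conversely, suppose that each $z_l$ is within $t$ of $R_l$, and that their average is within $t$ of the member of $R_0$ given by $\bar h$. Restricting to the disjoint sets $E_l$ shows that $\|z_l-h_l^{(l)}\|\le(2k+1)t$. This gives the second inequality.
\end{proof}

\section{Dividing lines and weak second-order logic}

We continue to assume that $G$ is non-discrete. Then $P$ contains an infinite sequence $a_1,a_2,\dots$ with disjoint supports, and so with mutual distances $2$. We first remove the hypothesis on orders of elements from the $\mathrm{TP}_2$ theorem of \cite[Section 4.2]{BGS}, using a different formula.

\begin{corollary}\label{cor:tp2}
If $G$ is non-discrete, then $\Th(L^1(G),*)$ has $\mathrm{TP}_2$.
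\end{corollary}

\begin{proof}
In row $i$ and column $j$, put the following condition on $\bar p$:
\[
\sup_{z\in P}|\Theta_2(a_i,z;\bar p)-d(z,a_j)|\le\tfrac12.
\]
Taking $z=a_j$ shows that each row is $2$-inconsistent. Given $f\colon\N\to\N$, a $\frac12$-code for $\{(a_i,a_{f(i)}):i\le n\}$ satisfies the first $n$ conditions along $f$. So every path is consistent, by compactness.
\end{proof}

\subsection{Recognizing codes}

An arbitrary parameter need not code a finite set. In order to quantify over finite sets, we must recognize those that do.

\begin{lemma}\label{lem:recognize}
For every $k$ there is an $\Lc$-formula $E(\bar p)$ such that, for $0<t\le1/2$,
\begin{enumerate}
\item if $\bar p$ is a $t$-code for a finite subset of $P^k$, then $E(\bar p)\le t$;
\item if $E(\bar p)<t$, then $\bar p$ is an $11t$-code for a finite subset of $P^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_k(\cdot\,;\bar p)$ and $\Theta'=\Theta_{k+1}(\cdot\,;\bar q)$. With all variables other than $g$ ranging over $P$, put
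\begin{align*}
E_1&=\sup_{\bar x}\inf_{\bar x'}\max\{\Theta(\bar x'),\ d(\bar x,\bar x')-\Theta(\bar x)\},\\
E_2&=\sup_{\bar x}\inf_{g\in G}\big(\Theta'(\bar x,gf)+\|gu-u\|-\Theta(\bar x)\big),\\
E_3&=\sup_{\bar x,\bar x',y,y'}\big(d(\bar x,\bar x')-d(y,y')-2\Theta'(\bar x,y)-2\Theta'(\bar x',y')\big).
\end{align*}
Let $E=\inf_{f,u,\bar q}\max\{E_1,E_2,E_3\}$. This is a formula by Lemma \ref{lem:group}.

Suppose that $\bar p$ is a $t$-code for $\{\bar b_1,\dots,\bar b_n\}$. Then $E_1\le t$. Fix $u\in P$ and $\delta>0$. Choose distinct $g_1,\dots,g_n$ with $\|g_iu-u\|\le\delta$, and then $f$ such that the $g_if$ have disjoint supports. If $\bar q$ is a $\delta$-code for $\{(\bar b_i,g_if):i\le n\}$, then $E_2\le t+2\delta$. Since $d(\bar b_i,\bar b_j)\le d(g_if,g_jf)$, we also have $E_3\le4\delta$. This proves (1).

Suppose that $E<t$, and put $Z=\{\bar x:\Theta(\bar x)<t\}$. The bound on $E_1$ and the Lipschitz property give $Z\neq\emptyset$ and $|\Theta-d(\cdot,Z)|\le t$. Fix witnesses $f,u,\bar q$. For $\bar x\in Z$ there is $g_{\bar x}$ with
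\[
\Theta'(\bar x,g_{\bar x}f)+\|g_{\bar x}u-u\|<2t\le1.
\]
All the $g_{\bar x}$ lie in the compact set $\{g:\|gu-u\|\le1\}$. The bound on $E_3$ gives $d(\bar x,\bar x')\le d(g_{\bar x}f,g_{\bar x'}f)+9t$ on $Z$. So $Z$ has a finite $10t$-dense subset, and $\bar p$ is an $11t$-code for it.
\end{proof}

\subsection{Integers and finite sequences}

Expand $(L^1(G),*)$ by the discrete sort $(\N,+,\times)$ and by the sort of non-empty finite sequences in $P$. Sequences of equal length carry the maximum metric, and sequences of different lengths are at distance $2$. Add the length function and the evaluation map $(s,i)\mapsto s_i$, with $s_i=0$ beyond the length. Call the resulting language $\Lw$.

\begin{theorem}\label{thm:wso}
From an $\Lw$-sentence and a rational $\epsilon>0$, one can compute an $\Lc$-sentence such that, for every non-discrete $G$, the two values differ by at most $\epsilon$.
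\end{theorem}

\begin{proof}
We use the following observation twice. Suppose that, for each accuracy $t>0$, the elements of some new sorts are represented by tuples from the old ones, and that
\begin{enumerate}
\item there is a $[0,1]$-valued formula $\Gamma$ such that every element has a representative with $\Gamma=0$, and every tuple with $\Gamma<1$ represents an element;
\item the new predicates, and the distances to the values of the new functions, are computed within $O(t)$ by formulas in any representatives.
\end{enumerate}
Then the new sorts can be eliminated with arbitrarily small error. This follows by induction on formulas. For $[0,1]$-valued $\varphi$ with translation $\varphi'$, translate $\sup\varphi$ by $\sup\min\{\varphi',1-\Gamma\}$. A term $F(\bar x)$ in an $L$-Lipschitz formula is removed by writing $\varphi(F(\bar x))=\inf_y(\varphi(y)+Ld(y,F(\bar x)))$.

By Theorem \ref{thm:coding} and Lemma \ref{lem:recognize}, the observation applies to the sorts of non-empty finite sets $R\subseteq P^k$, with the predicates $d(\bar x,R)$. We may therefore quantify over such sets and over their elements.

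Fix $t\le1/10$. Call a finite $X\subseteq P$ \emph{clustered} if each distance in it is less than $t$ or greater than $3/2$. Such a set splits into clusters of diameter less than $t$, and we let it represent the number of clusters. There is a test for being clustered which vanishes on every $\{a_1,\dots,a_n\}$.

Let $X_1,\dots,X_k$ be clustered. Call $R\subseteq P^k$ \emph{sharp} if $d(\bar x,R)\notin[\frac14,\frac34]$ for all $\bar x\in\prod X_l$. In that case the condition $d(\bar x,R)<\frac14$ defines a relation on clusters, and a formula gives its truth value exactly. Every relation on clusters arises from some $R$ for which all these distances lie in $\{0\}\cup[1,2]$. To see this, take the union of the corresponding products of clusters, or a single distant point if the relation is empty. A test for sharpness vanishes on such $R$. Hence every second-order statement about the finite sets of clusters is expressed by a formula which takes only the values $0$ and $1$ on clustered sets. This applies to equality, addition and multiplication of the represented numbers, which assert the existence of bijections.

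A sequence is represented by a clustered set $X$, a sharp relation which linearly orders its clusters, and a finite $R\subseteq P^2$ with
\[
\sup_{x\in X}\inf_{z\in P}\sup_{y\in P}|d((x,y),R)-d(y,z)|<t.
\]
For the $i$th term of the sequence, take a witness $z$ for a point of the $i$th cluster. The test for these requirements vanishes on $X=\{a_1,\dots,a_n\}$ with its usual order and $R=\{(a_i,s_i):i\le n\}$, and these data represent $s$. The $i$th cluster is identified by a second-order statement, and for $x$ in it the predicate $d((x,y),R)$ computes $d(y,s_i)$ within $2t$. So the observation applies again. All the steps are effective.
\end{proof}

\section{The transfer theorem}

In this section we show that sentences about $(L^1(G),*)$ and arithmetical properties of $G$ carry the same information.

\subsection{Sentences define arithmetical classes}

This direction only requires inspecting the construction of Haar measure. Finer results for compact groups can be found in \cite{PSZ}.

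\begin{proposition}\label{prop:easy}
For every $\Lc$-sentence $\varphi$ and rational $r$, the class of $G$ with $\varphi^{L^1(G)}<r$ is arithmetical. A defining sentence can be computed from $\varphi$ and $r$.
\end{proposition}

\begin{proof}
Given a presentation, find $r_0$ such that balls of radius $r_0$ are relatively compact. The functions $x\mapsto(q-d_G(x,\pi w))^+$, for $w\in\mathbb F$ and rational $0<q<r_0$, generate a countable rational vector lattice $\mathcal D$ which is dense in $L^1(G)$.

For non-negative $f,\psi\in C_c(G)$ with $\psi\ne0$, let $(f:\psi)$ be the infimum of $\sum c_j$ over the finite families with $c_j\geq0$ and $f\le\sum c_j\,g_j\psi$. One may take $c_j\in\Q$ and $g_j\in\pi(\mathbb F)$, and check the inequality on $\pi(\mathbb F)$. Fix a non-zero $f_0\geq0$ in $\mathcal D$. As $\supp\psi$ shrinks to $e$, every cluster point of the functionals $(\,\cdot:\psi)/(f_0:\psi)$ is a Haar integral with $\int f_0=1$ \cite[Section 2.2]{Fo}. By uniqueness they converge. So the integral of an arithmetical function in $C_c(G)$ is arithmetical.

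It follows by induction that every term evaluated in $\mathcal D$ is an arithmetical function in $C_c(G)$, with arithmetical norm. Finally, the quantifiers of $\varphi$ may be restricted to the unit ball of $\mathcal D$.
\end{proof}

For the next statement, identify the theory with the set of pairs $(\varphi,r)$ such that $\varphi^{L^1(G)}<r$.

\begin{corollary}\label{cor:degree}
For non-discrete $G$, the theory of $(\N,+,\times)$ is many-one reducible to $\Th(L^1(G),*)$. The two are many-one equivalent if $G$ has a presentation whose diagram is an arithmetical set, as $\R^n$ and $\T^n$ do.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:wso} and Proposition \ref{prop:easy}.
\end{proof}

\subsection{Arithmetical classes are defined by sentences}

A presentation is an infinite object, so we cannot quantify over it. Following Vaught \cite{Va}, we use finite approximations to a generic one. Formulas detect only differences of a fixed size, and for this reason we approximate compact sets rather than the values of a metric.

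Let $\mathcal K$ be the space of compact subsets of $G$, with basic open sets
\[
[K,O]=\{C:K\subseteq C^\circ,\ C\subseteq O\}\qquad(K\text{ compact},\ O\text{ open},\ K\subseteq O).
\]
Each of these is non-empty, and contains a $[K',O']$ such that $K\subseteq K'^\circ$ and $\overline{O'}$ is a compact subset of $O$. A sequence $[K_n,O_n]$ which decreases in this way has the common point $\bigcap\overline{O_n}$. Applying this in more and more coordinates shows that $\mathcal K^\N$ is a Baire space.

Call $\bar C\in\mathcal K^\N$ \textbf{rich} if it has a term in every $[K,O]$. By second countability, countably many $[K,O]$ suffice, so the rich sequences are comeager. The \textbf{table} of $\bar C$ is
\[
\mathsf T(\bar C)=\{(i,j,k):C_iC_j^{-1}\subseteq C_k^\circ\}.
\]

\begin{lemma}\label{lem:table}
There is an arithmetical definition which, applied to the table of any rich sequence in any $G$, gives the diagram of a presentation of $G$.
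\end{lemma}

\begin{proof}
We have $C_i=\emptyset$ if and only if $(i,i,k)\in\mathsf T$ for all $k$. Next, $e\in C_k^\circ$ if and only if $(i,i,k)\in\mathsf T$ for some non-empty $C_i$. Also, $C_i\subseteq C_k^\circ$ if and only if $(i,j,k)\in\mathsf T$ for some $j$ with $e\in C_j^\circ$. So these relations, and the relation $C_k^\circ\neq\emptyset$, are arithmetical in $\mathsf T$.

For each $i=i_1$ with $C_i^\circ\neq\emptyset$, recursively let $i_{m+1}$ be the least $j$ such that $C_j^\circ\neq\emptyset$, $C_j\subseteq C_{i_m}^\circ$, and $(j,j,k)\in\mathsf T$ for all $k\le m$ with $e\in C_k^\circ$. The sets $C_{i_m}$ shrink to a point $g_i\in C_i$. These points are dense, and enumerating them defines $\pi$. Note that $g_i\in C_k^\circ$ if and only if some $C_{i_m}$ lies in $C_k^\circ$.

Write a word $w$ as a term in the operation $xy^{-1}$. By continuity and richness, $\pi w\in C_k^\circ$ if and only if the nodes of this term can be labelled by indices as follows: the root has label $k$, each leaf lies in the interior of the set labelling it, and the labels at each application of $xy^{-1}$ form a triple in $\mathsf T$. Thus the sets $\pi^{-1}(C_k^\circ)$ are uniformly arithmetical.

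Symmetrizing them and choosing least indices, we obtain an arithmetical base $(N_m)$ at the identity for the topology induced on $\mathbb F$, with $N_m=N_m^{-1}$ and $N_{m+1}^3\subseteq N_m$. The associated Birkhoff--Kakutani pseudometric \cite[Section 8]{HR} is an infimum over finite products, so it is arithmetical. It extends by continuity to a compatible left-invariant metric on $G$.
\end{proof}

A \textbf{bump} is the maximum of finitely many functions $g\mapsto\|gf\wedge u\|$ with $f,u\in P$, the empty maximum being $0$. The function $\|g\theta_V\wedge x\theta_V\|$ equals $1$ at $g=x$ and vanishes outside $xVV^{-1}$. So, for $K\subseteq O$ as above, some bump is at least $0.9$ on $K$ and vanishes outside $O$.

A \textbf{condition} is a finite sequence $p=(\varphi_1,\dots,\varphi_n)$ of bumps. In $\Lw$ it is given by a sequence in $P$, together with an integer which says how to group its terms. Define
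\begin{align*}
U_p&=\{\bar C:C_i\in[\{\varphi_i\geq0.7\},\{\varphi_i>0.3\}]\text{ for all }i\le n\},\\
U_p'&=\{\bar C:C_i\in[\{\varphi_i\geq0.6\},\{\varphi_i>0.4\}]\text{ for all }i\le n\}.
\end{align*}
These are open sets, and $\emptyset\neq U_p'\subseteq U_p$.

\begin{lemma}\label{lem:conditions}
There are $[0,1]$-valued $\Lw$-formulas $\ext(q,p)$ and $\inc(i,j,k,q)$ with the following properties.
\begin{enumerate}
\item If $\ext(q,p)<1$, then $U_q\subseteq U_p$. If $\inc(i,j,k,q)<1$, then $(i,j,k)\in\mathsf T(\bar C)$ for all $\bar C\in U_q$.
\item If $\bar C\in U_p'$ and $U$ is a neighborhood of $\bar C$, then some $q$ satisfies $\ext(q,p)=0$ and $U_q\subseteq U$. Given $(i,j,k)\in\mathsf T(\bar C)$, we can also arrange that $\inc(i,j,k,q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in Lemma \ref{lem:group} does not depend on the length of the tuple. So in $\Lw$ we may quantify over a group element acting on a sequence $s$. Doing this twice, we may quantify over $x,y\in G$ in a formula involving $xs$, $ys$ and $x(ys)$.

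Let $q=(\psi_1,\dots,\psi_m)$. Let $\ext(q,p)$ be $1$ if $m<n$, and otherwise a test with margin $0.1$ for
\[
\forall l\le n\ \forall x\ \ \big(\varphi_l(x)<0.7\text{ or }\psi_l(x)\geq0.7\big)\text{ and }\big(\varphi_l(x)>0.3\text{ or }\psi_l(x)\le0.3\big).
\]
Let $\inc(i,j,k,q)$ be $1$ if $m<\max\{i,j,k\}$, and otherwise a test with margin $0.1$ for
\[
\forall x,y\quad\psi_i(xy)\le0.3\ \text{ or }\ \psi_j(y)\le0.3\ \text{ or }\ \psi_k(x)\geq0.7.
\]
Then (1) is immediate.

For (2), choose a basic neighborhood of $\bar C$ inside $U$, given by sets $[K_l,O_l]$ for $l\le m$, where $m\geq n$. We may assume that $\{\varphi_l\geq0.6\}\subseteq K_l$ and $O_l\subseteq\{\varphi_l>0.4\}$ for $l\le n$. If $C_iC_j^{-1}\subseteq C_k^\circ$, compactness allows us to assume also that $m\geq i,j,k$ and $O_iO_j^{-1}\subseteq K_k$. Now let $\psi_l$ be at least $0.9$ on $K_l$ and zero outside $O_l$.
\end{proof}

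\begin{theorem}\label{thm:transfer}
For every arithmetical class $\mathcal C$ there is an $\Lc$-sentence whose value in $(L^1(G),*)$, for non-discrete $G$, is $0$ if $G\in\mathcal C$ and $1$ otherwise. Consequently, the following are equivalent for non-discrete $G$ and $H$:
\begin{enumerate}
\item $(L^1(G),*)\equiv(L^1(H),*)$;
\item $G$ and $H$ belong to the same arithmetical classes.
\end{enumerate}
\end{theorem}

\begin{proof}
For an arithmetical formula $\chi(\bar n,X)$, consider the Borel set $A_{\chi,\bar n}=\{\bar C:\chi(\bar n,\mathsf T(\bar C))\}$.

\begin{claim}
There is a $[0,1]$-valued $\Lw$-formula $\chi^*(\bar n,p)$, independent of $G$, which equals $0$ if $A_{\chi,\bar n}$ is comeager in $U_p$, and $1$ if it is meager in $U_p$.
\end{claim}

We use induction on $\chi$. Atomic formulas without $X$ are already in $\Lw$, and we put $(\neg\chi)^*=1-\chi^*$. In the remaining cases, put
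\[
\chi^*(\bar n,p)=\sup_q\min\Big\{1-\ext(q,p),\ \inf_r\max\{\ext(r,q),\zeta(r)\}\Big\}.
\]
Here $\zeta(r)=\inc(i,j,k,r)$ if $\chi$ says that $(i,j,k)\in X$, and $\zeta(r)=\inf_m\chi_0^*(\bar n,m,r)$ if $\chi$ is $\exists m\,\chi_0$. A disjunction is treated in the same way as an existential quantifier.

Suppose that $A_{\chi,\bar n}$ is comeager in $U_p$ and that $\ext(q,p)<1$. Then it is comeager in $U_q'$. In the atomic case it contains a point of $U_q'$. In the existential case, the Baire property shows that some $A_{\chi_0,\bar n,m}$ is comeager in a non-empty open subset of $U_q'$. In both cases Lemma \ref{lem:conditions}(2) gives $r$ with $\ext(r,q)=\zeta(r)=0$. So $\chi^*=0$.

Suppose that $A_{\chi,\bar n}$ is meager in $U_p$, and choose $q$ with $\ext(q,p)=0$. If $\ext(r,q)<1$, then $U_r\subseteq U_p$. Hence $\zeta(r)=1$, by Lemma \ref{lem:conditions}(1) in the atomic case and by induction otherwise. So $\chi^*=1$, and the claim is proved.

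By Lemma \ref{lem:table}, there is a sentence $\chi(X)$ which holds of the table of a rich sequence exactly when $G\in\mathcal C$. Thus $\inf_p\chi^*(p)$ is $0$ if $G\in\mathcal C$ and $1$ otherwise. Approximate it within $1/3$ by Theorem \ref{thm:wso}, then rescale and truncate. This proves the first assertion, and with it (1)$\Rightarrow$(2). The converse is Proposition \ref{prop:easy}.
\end{proof}

\section{Connected Lie groups}

In this section we show that, for a large class of Lie groups, the arithmetical invariants determine the group. Lie groups are assumed to have positive dimension, and $\fg,\fh$ are the Lie algebras of $G,H$.

\subsection{Marked bases}

We use the following standard results; see \cite{MZ}, \cite[Chapters 12 and 14]{HN} and \cite[Chapter 2]{BCR}, respectively.

\begin{fact}\label{fact:lie}\leavevmode
\begin{enumerate}
\item A non-discrete locally compact group is a Lie group if and only if some neighborhood of $e$ contains no non-trivial subgroup.
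\item In a connected Lie group $G$, the maximal compact tori $T$ are conjugate, and $\pi_1(T)\to\pi_1(G)$ is onto.
\item A set definable in the real field is semialgebraic over the same parameters. If $S\neq\emptyset$ is semialgebraic, then $\dim(\overline S\setminus S)<\dim S$. In particular, two non-empty semialgebraic sets with the same closure intersect.
\end{enumerate}
\end{fact}

\begin{definition}
Let $G$ be a connected Lie group of dimension $m$. A basis $X_1,\dots,X_m$ of $\fg$ is \textbf{$r$-marked} if $X_1,\dots,X_r$ commute and $t\mapsto\exp(2\pi\sum_{i\le r}t_iX_i)$ induces an embedding of $\R^r/\Z^r$. We allow $r=0$. Let $S_r(G)\subseteq\R^{m^3}$ be the set of structure constants of $r$-marked bases.
\end{definition}

\begin{lemma}\label{lem:marked}
Fix $m$, $r$, and a set $Z\subseteq\R^{m^3}$ which is semialgebraic over $\Q$. The class of connected Lie groups $G$ of dimension $m$ with $S_r(G)\cap Z\neq\emptyset$ is arithmetical.
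\end{lemma}

\begin{proof}
We use Remark \ref{rem:closed} throughout. Non-discreteness is clearly arithmetical. By Fact \ref{fact:lie}(1), a non-discrete $G$ is a Lie group if and only if there is a rational $\epsilon>0$ such that, for every $n$, no $x$ satisfies $d_G(x,e)\geq1/n$ and $d_G(x^j,e)\le\epsilon$ for all $j\in\Z$. A Lie group is connected if and only if, for every $n$, the words $w$ with $d_G(\pi w,e)<1/n$ generate $\mathbb F$. So we may assume that $G$ is a connected Lie group.

We next recover the exponential map. Find arithmetically a closed ball $B$ around $e$ on which squaring is injective. Consider those $x\in\pi(\mathbb F)$ for which there is a sequence in $B$ with $x_0=x$, $x_{n+1}^2=x_n$ and $x_n\to e$. The point $x_n$ is the unique solution of the closed condition ``$z^{2^n}=x$ and $z^{2^j}\in B$ for $0\le j\le n$''. So this set of $x$ and the sequences $(x_n)$ are arithmetical. Each such sequence is $\exp(2^{-n}X)$ for a unique $X\in\fg$. The vectors so obtained span $\fg$, since they include $\log x$ for all $x\in\pi(\mathbb F)$ near $e$.

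For these vectors and for dyadic coefficients, the formulas
\begin{align*}
\exp\Big(\sum t_iX_i\Big)&=\lim_n\Big(\prod\exp(2^{-n}t_iX_i)\Big)^{2^n},\\
\exp(4^{-k}[X,Y])&=\lim_n\big[\exp(2^{-n-k}X),\exp(2^{-n-k}Y)\big]^{4^n}
\end{align*}
show that the left sides are arithmetical. Two vectors are equal if and only if their multiples by $4^{-k}$ have equal exponentials for all $k$. Hence a linear relation among our vectors, or one expressing a bracket in terms of them, is a closed condition on the coefficients. We can therefore arithmetically test the dimension, choose a basis, and obtain its structure constants and the map $\exp\colon\R^m\to G$.

It remains to quantify over a change of basis and its inverse. The set $Z$ is an effective countable union of sets given by closed conditions. The new basis is $r$-marked if and only if $X_1,\dots,X_r$ commute, $\exp(2\pi X_i)=e$ for $i\le r$, and there is $n$ such that
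\[
\max_{j\in\Z}d_G\Big(\exp\big(2\pi j\textstyle\sum t_iX_i\big),e\Big)\geq1/n\qquad\text{for all }t\in\Q^r\setminus\Z^r.
\]
This uses Fact \ref{fact:lie}(1), and the fact that a non-trivial closed subgroup of a torus has torsion. In each maximum, $j$ may be bounded by the denominator of $t$. So for fixed $n$ the condition is closed.
\end{proof}

\subsection{Convolution equivalence implies isomorphism}

To compare $G$ with groups which are not second countable, we use the Kakutani--Kodaira theorem \cite[Theorem 8.7]{HR}: in a $\sigma$-compact locally compact group, any countable intersection of neighborhoods of $e$ contains a compact normal subgroup with second countable quotient.

\begin{theorem}\label{thm:lie}
Let $G$ be a connected Lie group, and let $H$ be a locally compact group, not assumed second countable, with $(L^1(G),*)\equiv(L^1(H),*)$. Then $H$ is a connected Lie group and $\fh\cong\fg$. If $[G,G]$ is closed and contains no non-trivial central torus of $G$, then $H\cong G$ as topological groups.
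\end{theorem}

\begin{proof}
The group $H$ is non-discrete. If it is second countable, then Theorem \ref{thm:transfer} and Lemma \ref{lem:marked} show that it is a connected Lie group of dimension $m=\dim G$. They also show that, for each $r$,
\begin{equation}\label{eq:same}
S_r(G)\text{ and }S_r(H)\text{ meet the same semialgebraic sets over }\Q.
\end{equation}

\textbf{Step 1: $H$ is second countable.} Consider the pairs $(U,K)$ in which $U$ is a $\sigma$-compact open subgroup of $H$, and $K$ is a compact normal subgroup of $U$ with $U/K$ second countable. The $K$-invariant functions supported in $U$ form a separable substructure $L^1(U/K)$. By the Kakutani--Kodaira theorem, any separable subspace can be absorbed by enlarging $U$ and shrinking $K$. If the $U_n$ increase and the $K_n$ decrease, the corresponding substructures have dense union in $L^1(U_\infty/K_\infty)$, where $U_\infty=\bigcup U_n$ and $K_\infty=\bigcap K_n$. Interleaving with the L\"owenheim--Skolem theorem, we see that every separable subspace lies in an \emph{elementary} substructure of this form.

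If $H$ is not second countable, we obtain a strictly increasing chain of such elementary substructures. Its limit is again elementary, so $U_\infty/K_\infty$ is a connected Lie group. Connectedness gives $U_n=U_\infty$. The compact subgroups $K_n/K_\infty$ decrease to $\{e\}$, so they are eventually trivial by Fact \ref{fact:lie}(1). This contradicts strictness.

\textbf{Step 2: the Lie algebra.} The sets $S_0(G)$ and $S_0(H)$ are orbits of $\mathrm{GL}_m(\R)$, so they are semialgebraic. Applying \eqref{eq:same} to rational boxes shows that they have the same closure. By Fact \ref{fact:lie}(3) they intersect, and so $\fg\cong\fh$.

\textbf{Step 3: the group.} By \eqref{eq:same}, the maximal tori of $G$ and $H$ have the same dimension $r$. By Fact \ref{fact:lie}(2), each of $S_r(G)$ and $S_r(H)$ is one orbit of
\[
Q=\{A\in\mathrm{GL}_m(\R):A\Z^r=\Z^r\},
\]
where $\Z^r\subseteq\ft=\R^r\subseteq\R^m$ use the first $r$ coordinates. By the same fact, each group is the quotient of its universal cover by the subgroup generated by the $\exp(2\pi X_i)$, $i\le r$. So it suffices to prove that the two orbits intersect. They need not be semialgebraic, and we first cut them down.

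Identify $\fg$ with $\R^m$ by an $r$-marked basis, and let $T$ be the maximal torus with Lie algebra $\ft$. Write the weights of $\ft$ on $\fg\otimes\mathbb C$ as $\sqrt{-1}\,\omega$, with $\omega$ in a finite set $\Omega$ of integral linear forms. Then $\ft_0=\bigcap_{\omega\in\Omega}\ker\omega$ is a rational subspace, and it is central. Since $[G,G]$ is closed, $\fa=\ft\cap[\fg,\fg]$ is the Lie algebra of a closed subgroup of $T$, so it is also rational. Hence $\fa\cap\ft_0$ is the Lie algebra of a central torus inside $[G,G]$. By hypothesis, $\fa\cap\ft_0=0$.

Let $Z$ be the set of Lie brackets on $\R^m$ for which $\ft$ is abelian, has set of weights $\sqrt{-1}\,\Omega$, and meets the derived algebra in $\fa$. It is semialgebraic over $\Q$ and meets $S_r(G)$. By \eqref{eq:same}, the sets $S_r(G)\cap Z$ and $S_r(H)\cap Z$ are non-empty and have the same closure. By Fact \ref{fact:lie}(3), it remains to show that both are semialgebraic. We give the argument for $H$; it applies equally to $G$.

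Fix $c\in S_r(H)\cap Z$, and identify $\fh$ with $(\R^m,c)$. Let $\Gamma\le\mathrm{GL}_r(\Z)$ be the stabilizer of $\Omega$ and $\fa$. Then
\[
S_r(H)\cap Z=\{A\cdot c:A\in Q,\ A|_{\ft}\in\Gamma\}.
\]
The subgroup $\Gamma_0$ which fixes every element of $\Omega$ has finite index in $\Gamma$. For $\gamma\in\Gamma_0$, the map $\gamma-1$ sends $\ft$ into $\ft_0$, and so it sends $\fa$ into $\fa\cap\ft_0=0$. It therefore extends to a linear map $\beta\colon\fh\to\ft_0$ which vanishes on $[\fh,\fh]$. The subspace $\ft_0$ is central in $\fh$, because a compact torus acts semisimply. Thus $1+\beta$ is an endomorphism of the Lie algebra $\fh$. Its kernel lies in $\ft$, where it equals $\gamma$, so it is an automorphism.

Consequently, if $\gamma_1,\dots,\gamma_k$ represent $\Gamma/\Gamma_0$, then $S_r(H)\cap Z$ is the union of the $k$ semialgebraic sets $\{A\cdot c:A\in\mathrm{GL}_m(\R),\ A|_{\ft}=\gamma_j\}$.
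\end{proof}

\begin{corollary}\label{cor:lie}
Let $G$ be a connected Lie group which is semisimple, simply connected, or linear (that is, has a faithful continuous finite-dimensional representation). For every locally compact group $H$,
\[
(L^1(G),*)\equiv(L^1(H),*)\iff G\cong H.
\]
\end{corollary}

\begin{proof}
We check the hypothesis of Theorem \ref{thm:lie}. A semisimple group equals its commutator subgroup and has discrete center. In a simply connected group, normal analytic subgroups are closed. Its maximal compact subgroups are simply connected, so they have finite center, and hence there is no non-trivial central torus.

Suppose that $G$ is linear. The Lie algebra $[\fg,\fg]$ is algebraic \cite[Corollary 7.9]{Bo}. So $[G,G]$ has closed image in the general linear group, and it is closed in $G$. The intersection of $[\fg,\fg]$ with the radical of $\fg$ consists of nilpotent matrices \cite[Chapter I, \S5.3]{Bou}. It therefore contains the Lie algebra of no non-trivial compact torus.
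\end{proof}

\subsection{Failure of rigidity in general}

Finally, we show that both hypotheses on $[G,G]$ are needed. The reason is a zero-one law. By Moore's theorem \cite[Section 2.2]{Zi}, $\mathrm{SL}_2(\Z)$ acts ergodically on the lines through the origin in $\R^2$, and also on the pairs of such lines.

\begin{theorem}\label{thm:failure}
There are continuum many pairwise non-isomorphic connected nilpotent Lie groups of dimension four whose convolution algebras are elementarily equivalent, and whose commutator subgroups contain no non-trivial torus. There is also such a family in dimension six in which the commutator subgroups are instead closed.
\end{theorem}

\begin{proof}
For a non-zero $v\in\R^2$, let $G_v$ be $\R^2\times\T^2$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy'v).
\]
Its center is $\T^2$, and its commutator subgroup is the image of $\R v$. It follows that $G_v\cong G_{v'}$ if and only if the lines $\R v$ and $\R v'$ lie in the same orbit of $\mathrm{GL}_2(\Z)$.

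All these groups have the same Haar measure, and the convolution of two fixed functions depends continuously on $v$. Quantifiers may be restricted to one countable dense set. So the value of each sentence is an $\mathrm{SL}_2(\Z)$-invariant Borel function of the line $\R v$, and hence is constant almost everywhere. There are only countably many sentences, so a conull Borel set of irrational lines gives a single theory. Each isomorphism class accounts for countably many lines.

In dimension six, use $\R^4\times\T^2$ with the cocycle $x_1y_1'v+x_2y_2'w$, where $v$ and $w$ are independent. The commutator subgroup is $\T^2$. The lines $\R v$ and $\R w$ are the images of the maps $\operatorname{ad}X$ of rank one. So the isomorphism classes correspond to the orbits of $\mathrm{GL}_2(\Z)$ on unordered pairs of lines, and the same argument applies.
\end{proof}

\begin{question}
Exactly which connected Lie groups are determined by $\Th(L^1(G),*)$?
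\end{question}

\begin{question}
The proofs above use the lattice operations, while Wendel's theorem needs only the norm. Does Corollary \ref{cor:lie} hold for the complex Banach algebra $L^1(G)$ without its order?
\end{question}

\end{document}
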